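\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Symplectic Capacities of Products of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs $(p,k)$ for which the conjectured formula for the $k$th Ekeland--Hofer (or Gutt--Hutchings) capacity of a $p$-product holds for all convex bodies. It holds when $p=2$, when $k=1$, and when $k=2$ and $p>2$. It fails in every other case. In particular, the formula for Cartesian products attributed to Chekanov is false for every $k\geq 3$. We give a corrected formula for the Cartesian product of a convex body with an ellipsoid.
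\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A {\it convex body} is a compact convex set $K\subset \BC^n$ with the origin in its interior. Its {\it gauge} is $\|x\|_K:=\inf\{t>0\mid x\in tK\}$. The basic examples are the {\it ellipsoids}
$$E(b_1,\dots ,b_n):=\Big\{x\in \BC^n \Bigm| \sum_l \pi |x_l|^2/b_l\leq 1\Big\};$$
thus $E(b)$ is the disc of area $b$.

A convex body has a sequence of {\it capacities} $0<c_1(K)\leq c_2(K)\leq \cdots$, and we put $c_0(K):=0$. There are three constructions: the spectral invariants of Ekeland and Hofer \cite{EH1}, the Ekeland--Hofer capacities \cite{EH2}, and the Gutt--Hutchings capacities \cite{GH}. On convex bodies the first and third agree by a theorem of Matijevi\'c \cite{Mat}, and the second and third agree by a theorem of Gutt and Ramos \cite{GR}.\footnote{Coefficients are rational. Properties (C1) and (C2) force continuity in the Hausdorff metric, so definitions and identities for smooth strongly convex bodies extend to all convex bodies.} We work with the first, which is recalled in Section \ref{Cap}. Each of the three is known to have the following properties:
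\begin{itemize}
\item[(C1)] if $K\subseteq K'$ then $c_k(K)\leq c_k(K')$;
\item[(C2)] $c_k$ is invariant under unitary maps, and $c_k(tK)=t^2c_k(K)$ for $t>0$;
\item[(C3)] $c_k(E(b_1,\dots ,b_n))$ is the $k$th smallest of the numbers $\nu b_l$, where $\nu =1,2,\dots$ and $1\leq l\leq n$, counted with repetitions.
\end{itemize}

Our subject is the way in which capacities behave under products. For $1\leq p\leq \infty$, the {\it $p$-product} of $K\subset \BC^n$ and $T\subset \BC^m$ is the convex body $K\times_pT\subset \BC^{n+m}$ whose gauge is the $\ell^p$-norm of the pair $(\|x\|_K,\|y\|_T)$. The case $p=\infty$ is the Cartesian product $K\times T$. For $p\neq 2$ we write
$$r:=\frac{p}{p-2},\qquad a\oplus b:=(a^r+b^r)^{1/r},$$
with $r=1$ when $p=\infty$. Thus $r\geq 1$ when $p>2$, and $r\leq -1$ when $p<2$. For $p=2$ we put $a\oplus b:=\max\{a,b\}$. The {\bf Product Formula} is the statement
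$$c_k(K\times_pT)=\begin{cases}
\displaystyle\min_{i+j=k,\ i,j\geq 0}\ c_i(K)\oplus c_j(T)&\text{if } 2\leq p\leq \infty ,\\[3mm]
\displaystyle\max_{i+j=k+1,\ i,j\geq 1}\ c_i(K)\oplus c_j(T)&\text{if } 1\leq p<2.
\end{cases}$$
Its best known case is
\begin{equation}\label{Cart}
c_k(K\times T)=\min_{i+j=k}\big(c_i(K)+c_j(T)\big).
\end{equation}

Equation (\ref{Cart}) is recorded for the Ekeland--Hofer capacities in the survey \cite{CHLS}, where it is attributed to Chekanov; we know of no proof in print. Gutt and Hutchings \cite{GH} verified it for their capacities on convex toric domains and left the general case open. The formula for arbitrary $p$ is a conjecture of Haim-Kislev and Ostrover \cite{HO}; see \cite{HO} and \cite{KL} for evidence from toric domains. For general convex bodies the following case is proved in \cite{HO}:

\begin{theorem}[Haim-Kislev and Ostrover]\label{first}
The Product Formula holds for $k=1$ and all $p$.
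\end{theorem}

We decide all the remaining pairs $(p,k)$. The starting point is:

\begin{theorem}\label{two}
The Product Formula holds for $p=2$ and all $k$. Equivalently, the sequence of capacities of $K\times_2T$ is obtained by merging those of $K$ and $T$.
\end{theorem}

One half of the formula follows for every $p$:

\begin{theorem}\label{half}
The inequality $\leq$ of the Product Formula holds when $p>2$, and the inequality $\geq$ holds when $p<2$.
\end{theorem}

\begin{proof}
For $a,b>0$, H\"older's inequality and its reverse give
\begin{equation}\label{Holder}
a\|x\|_K^2+b\|y\|_T^2\ \begin{cases}\leq (a\oplus b)\,\|(x,y)\|^2_{K\times_pT}&\text{if }p>2,\\
\geq (a\oplus b)\,\|(x,y)\|^2_{K\times_pT}&\text{if }p<2.\end{cases}
\end{equation}
Put $c:=a\oplus b$ and $M:=\sqrt{c/a}\,K\times_2\sqrt{c/b}\,T$. If $p>2$ and $i+j=k$, take any $a>c_i(K)$ and $b>c_j(T)$. Then $K\times_pT\subseteq M$, and $c_k(M)<c$ by Theorem \ref{two}. If $p<2$ and $i+j=k+1$, take $a=c_i(K)$ and $b=c_j(T)$. Then $K\times_pT\supseteq M$, and by Theorem \ref{two} at most $(i-1)+(j-1)=k-1$ of the capacities $c_1(M),c_2(M),\dots$ are less than $c$.
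\end{proof}

The other half meets an obstruction in cohomology of odd degree. In Section \ref{Cap} we call a body {\it even} if the relevant groups vanish.

\begin{theorem}\label{low}
Let $p>2$. The Product Formula holds for $k=2$. If $K$ and $T$ are even, it holds for all $k$.
\end{theorem}

No further pair $(p,k)$ is valid without a hypothesis on the bodies:

\begin{theorem}\label{false}
Suppose that $p>2$ and $k\geq 3$, or that $p<2$ and $k\geq 2$. Then there are a disc $K$ and a convex body $T$ for which the Product Formula is false.
\end{theorem}

For example, if $K=E(2)$ and $T$ is the convex hull of $E(4,4,2)\cup E(3,3,6)$, then for $k=3$ the left side of (\ref{Cart}) is at most $52/9$, while the right side is $6$. The proof of Theorem \ref{false} uses only (C1)--(C3). It is therefore independent of \cite{Mat} and \cite{GR}, and it shows that {\it no} sequence of symplectic capacities with the usual values on ellipsoids satisfies (\ref{Cart}). By continuity, $T$ can be made smooth and strongly convex. The formula is thus also false for star-shaped domains in these cases. Our positive results, on the other hand, are proved only for convex bodies.

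To repair (\ref{Cart}) one needs more information about a factor than its capacities. In Section \ref{Prod} we attach to $K$ a set $\mathcal{P}_k(K)$ of sequences $a=(a_1,\dots ,a_k)$, its {\it profiles}, with $c_i(K)=\max\{a_i\mid a\in \mathcal{P}_k(K)\}$ for each $i$. Put $a_0:=0$. The right side of (\ref{Cart}) is then a minimum of maxima, and the correct formula takes these in the other order:

\begin{theorem}\label{correct}
If $K$ is a convex body and $T$ is an ellipsoid, then
$$c_k(K\times T)=\max_{a\in \mathcal{P}_k(K)}\ \min_{i+j=k}\big(a_i+c_j(T)\big).$$
\end{theorem}

The method comes from group theory. Bieri and Geoghegan \cite{BG} prove a product formula for $\Sigma$-invariants by cutting a filtered tensor product at chosen thresholds, their ``splitters'', and detecting the product of two essential classes by the K\"unneth Formula over a field. We adapt the detection step in Section \ref{Sum} and the cutting step in Section \ref{Prod}. Over $\BZ$ their formula holds in low degrees but fails in general, as Sch\"utz showed \cite{Sch}. Equivariant cohomology has coefficient ring $\BQ[u]$, which like $\BZ$ is not a field, and this is what led us to look for Theorem \ref{false}. A further hint came from knot Floer homology, where a formula shaped like (\ref{Cart}) holds for a special class of knots \cite{BL}. The use of Clarke's dual action principle \cite{Cl} to study $p$-products is due to \cite{HO}.

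\section{The index of an $S^1$-space}\label{Index}

Homology and cohomology are singular, with coefficients in $\BQ$. For an $S^1$-space $X$ we write $H^*_{S^1}(X):=H^*((X\times ES^1)/S^1)$, and similarly for pairs. This is a module over $H^*(BS^1)=\BQ[u]$, where $u$ is the first Chern class of the universal line bundle. The {\it index} of Fadell and Rabinowitz \cite{FR} is
$$\ind X:=\inf\{i\geq 0\mid u^i=0\text{ in }H^*_{S^1}(X)\}.$$
It is $0$ exactly when $X$ is empty. We use the following standard facts.

\begin{itemize}
\item[(I1)] If there is an equivariant map $X\to Y$, then $\ind X\leq \ind Y$.
\item[(I2)] If $X$ is the union of invariant open sets $X_1$ and $X_2$, then $\ind X\leq \ind X_1+\ind X_2$.
\item[(I3)] If $X$ is metrizable, every equivariant homology class is carried by a compact invariant subset. Cohomology is dual to homology, so a non-zero cohomology class is non-zero on some such subset.
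\item[(I4)] Let $F$ be a complex representation of $S^1$ of dimension $j$ whose weights are non-zero. Then $H^*_{S^1}(F\setminus 0)=\BQ[u]/(u^j)$. There is a unique class $\omega_F\in H^{2j}_{S^1}(F,F\setminus 0)$ which maps to $u^j\in H^*_{S^1}(F)$, and it is a non-zero multiple of the Thom class.
\end{itemize}

Products of $S^1$-spaces carry the diagonal action. If $X_0\subseteq X$ and $Y_0\subseteq Y$ are open and invariant, classes $\tau\in H^*_{S^1}(X,X_0)$ and $\tau'\in H^*_{S^1}(Y,Y_0)$ have a product $\tau\times\tau'$ in the equivariant cohomology of the pair
$$(X,X_0)\times (Y,Y_0):=\big(X\times Y,\ (X_0\times Y)\cup (X\times Y_0)\big),$$
namely the cup product of their pullbacks. This product is natural and $\BQ[u]$-bilinear.

\section{The invariants $c_k(K)$}\label{Cap}

Let $\Lambda$ be the Hilbert space of $W^{1,2}$-loops $x:\BR/\BZ\to \BC^n$ modulo constants. The circle acts isometrically on $\Lambda$ by shifting the parameter. Both $\Lambda$ and $\Lambda\setminus 0$ are contractible, so both have equivariant cohomology $\BQ[u]$.

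Write $\langle\ ,\ \rangle$ for the real inner product on $\BC^n$, write $J$ for multiplication by $\sqrt{-1}$, and let $h_K(v):=\max\{\langle v,z\rangle\mid z\in K\}$ be the support function of $K$. The {\it action}, {\it energy} and {\it length} of a loop are
$$A(x):=\frac12\int_0^1\langle Jx,\dot x\rangle ,\qquad \CE_K(x):=\int_0^1h_K(-J\dot x)^2,\qquad L_K(x):=\int_0^1h_K(-J\dot x).$$
These are continuous invariant functions, and $0<L_K(x)^2\leq \CE_K(x)$ for $x\neq 0$. For $c\geq 0$ we have invariant open cones
$$U_K(c):=\{\CE_K<4cA\}\ \subseteq\ V_K(c):=\{L_K^2<4cA\}$$
in $\Lambda\setminus 0$. They increase with $c$ and are empty for $c=0$. The set $U_K(c)$ is a sublevel set of Clarke's dual functional $\CE_K/4A$ on $\{A>0\}$, and the capacities are defined by
$$c_k(K):=\inf\{c\mid \ind U_K(c)\geq k\}.$$
A compact subset of $U_K(c)$, where $c>0$, lies in $U_K(c')$ for some $c'<c$. So (I3) gives
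\begin{equation}\label{count}
\ind U_K(c)=\#\{k\geq 1\mid c_k(K)<c\}.
\end{equation}
We say that $K$ is {\it even} if $H^*_{S^1}(U_K(c))$ vanishes in odd degrees for every $c$.

Properties (C1) and (C2) are immediate from the definition. If $K=E(b_1,\dots ,b_n)$ and $x_{l,\nu}$ is the $\nu$th Fourier coefficient of the $l$th coordinate of $x$, then
\begin{equation}\label{modes}
\CE_K(x)-4cA(x)=4\pi\sum_{l,\nu}\nu(\nu b_l-c)|x_{l,\nu}|^2.
\end{equation}
Hence $U_K(c)$ deformation retracts equivariantly onto $F\setminus 0$, where $F$ is spanned by the modes with $0<\nu b_l<c$. By (I4), this proves (C3) and shows that ellipsoids are even. Every convex body contains a ball, so the number (\ref{count}) is always finite.

Energy is suited to $p=2$ and length to $p>2$. We pass between them by a reparametrization familiar from the theory of closed geodesics.

\begin{prop}\label{length}
The restriction $H^*_{S^1}(V_K(c))\to H^*_{S^1}(U_K(c))$ is injective. In particular, $\ind V_K(c)=\ind U_K(c)$.
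\end{prop}

\begin{proof}
By (I3) it suffices to deform a given compact invariant set $C\subset V_K(c)$ into $U_K(c)$, equivariantly and within $V_K(c)$. The Fourier truncations are equivariant and converge to the identity uniformly on $C$. After a linear homotopy we may therefore assume that $C$ consists of trigonometric polynomials of bounded degree.

Choose $\epsilon>0$ with $(L_K+\epsilon)^2<4cA$ on $C$. For $x\in C$ let $\rho_x$ be the $C^1$-diffeomorphism of $\BR$ determined by
$$\dot\rho_x=\frac{h_K(-J\dot x)+\epsilon}{L_K(x)+\epsilon},\qquad \int_0^1(\rho_x(t)-t)\,dt=0.$$
It satisfies $\rho_x(t+1)=\rho_x(t)+1$. Replacing $x(t)$ by $x(t+t_0)$ replaces $\rho_x(t)$ by $\rho_x(t+t_0)-t_0$. Therefore
$$x_s:=x\circ\big((1-s)\,\mathrm{id}+s\rho_x\big)^{-1},\qquad 0\leq s\leq 1,$$
is an equivariant homotopy. It is continuous even in the $C^1$-topology, and it preserves $L_K$ and $A$. At $s=1$ we have $h_K(-J\dot x_1)\leq L_K(x)+\epsilon$ everywhere, so $x_1\in U_K(c)$.
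\end{proof}

\section{The index of a sum}\label{Sum}

From now on $K\subset\BC^n$ and $T\subset\BC^m$ are convex bodies, with loop spaces $\Lambda$ and $\Lambda'$. The loop space of $\BC^{n+m}$ is $\Lambda\times\Lambda'$, and $A(x,y)=A(x)+A(y)$. The support function of $K\times_pT$ is the $\ell^q$-norm of $(h_K,h_T)$, where $1/p+1/q=1$. In view of (\ref{count}), Theorem \ref{two} amounts to:

\begin{prop}\label{add}
$\ind U_{K\times_2T}(c)=\ind U_K(c)+\ind U_T(c)$.
\end{prop}

\begin{proof}
Put $\Phi:=\CE_K-4cA$ on $\Lambda$ and $\Phi':=\CE_T-4cA$ on $\Lambda'$. The three sets in question are
$$U=\{\Phi<0\},\qquad U'=\{\Phi'<0\},\qquad Z=\{(x,y)\mid \Phi(x)+\Phi'(y)<0\}.$$
Let $i:=\ind U$ and $j:=\ind U'$. Since $Z\subseteq (U\times\Lambda')\cup(\Lambda\times U')$, (I1) and (I2) give $\ind Z\leq i+j$. Since $Z$ contains $U\times 0$ and $0\times U'$, we may assume $i,j\geq 1$ in proving the opposite inequality.

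Let $B:=(U\times ES^1)/S^1$, and let $\CL\to B$ be the complex line bundle whose unit circle bundle is $U\times ES^1$. Every vector in $\CL$ has the form $s\cdot(x,e)$ with $s\geq 0$. Sending it to $sx$ defines a continuous map $\CL\to\Lambda$, which is equivariant when $S^1$ acts on $\CL$ by scalars. Define $\CL'\to B'$ and $\CL'\to\Lambda'$ in the same way, and let $S$ be the unit sphere bundle of the rank two bundle $\CL\times\CL'\to B\times B'$. For $x\in U$, $y\in U'$ and $s,t\geq 0$ with $s^2+t^2=1$ we have
$$\Phi(sx)+\Phi'(ty)=s^2\Phi(x)+t^2\Phi'(y)<0.$$
So we obtain an equivariant map $S\to Z$, and it is enough to show that $\ind S\geq i+j$.

The action on $S$ is free, and $S/S^1$ is the projective bundle of $\CL\times\CL'$. The class $u\in H^2(S/S^1)$ is the Chern class of the tautological line bundle. By the Leray--Hirsch Theorem, $H^*(S/S^1)$ is free over $H^*(B\times B')$ with basis $1,u$. The Chern classes $v,v'$ of $\CL,\CL'$ satisfy the usual relation $(u-v)(u-v')=0$. It follows by induction that the coefficient of the basis element $u$ in $u^{d+1}$ is $\sum_{\alpha+\beta=d}v^\alpha v'^\beta$.

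Take $d=i+j-2$. As $v^i=0$ and $v'^j=0$, this coefficient is the cross product of $v^{i-1}\in H^*(B)$ and $v'^{j-1}\in H^*(B')$. Both classes are non-zero and $\BQ$ is a field, so their cross product is non-zero by the K\"unneth Formula. Thus $u^{i+j-1}\neq 0$ in $H^*_{S^1}(S)$.
\end{proof}

\section{Capacities of $p$-products}\label{Prod}

In this section $2<p\leq\infty$. A sequence $0\leq a_1\leq\dots\leq a_k$ is a {\it profile} of $K$ if there are classes
$$\tau_i\in H^{2i}_{S^1}(\Lambda,V_K(a_{i+1})),\qquad 0\leq i\leq k-1,$$
such that
\begin{itemize}
\item[(P1)] $\tau_i$ maps to $u^i$ in $H^*_{S^1}(\Lambda)$;
\item[(P2)] for $i\geq 1$, $\tau_i$ restricts to $u\tau_{i-1}$ in $H^*_{S^1}(\Lambda,V_K(a_i))$.
\end{itemize}
The set of these sequences is denoted by $\mathcal{P}_k(K)$.

\begin{prop}\label{profiles}
For $1\leq i\leq k$ we have $c_i(K)=\max\{a_i\mid a\in\mathcal{P}_k(K)\}$. If $k\leq 2$, or if $K$ is even, then $(c_1(K),\dots ,c_k(K))$ is a profile.
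\end{prop}

\begin{proof}
By the exact sequence of the pair, a class $\tau_i$ satisfying (P1) exists if and only if $\ind V_K(a_{i+1})\leq i$. By Proposition \ref{length} and (\ref{count}), this means $a_{i+1}\leq c_{i+1}(K)$. So $a_i\leq c_i(K)$ in every profile. Equality holds for the sequence consisting of $i-1$ zeros followed by copies of $c_i(K)$. This is a profile, with classes $1,u,\dots ,u^{i-2},\tau_{i-1},u\tau_{i-1},\dots$.

Now let $a_i=c_i(K)$ for all $i$, and choose classes satisfying (P1). The difference of the two classes in (P2) comes from $H^{2i-1}_{S^1}(V_K(a_i))$. This group is zero for $i=1$, because $V_K(a_1)$ is empty. If $K$ is even it is zero for all $i$, by Proposition \ref{length}.
\end{proof}

Theorem \ref{low} follows from Theorem \ref{half}, Proposition \ref{profiles} and the next result.

\begin{prop}\label{lower}
If $a\in\mathcal{P}_k(K)$ and $b\in\mathcal{P}_k(T)$, and $a_0=b_0=0$, then
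$$c_k(K\times_pT)\geq\min_{i+j=k}a_i\oplus b_j.$$
\end{prop}

\begin{proof}
Let $\tau_i$ and $\tau'_j$ be classes belonging to the two profiles. Let $c>0$ be smaller than the right side, and put $Z:=V_{K\times_pT}(c)$. It suffices to show that $u^{k-1}$ vanishes on $Z$.

The set $Z$ lies in $P:=(\Lambda\times\Lambda')\setminus 0$. On $P$ we have continuous invariant functions
$$\ell:=\big(L_K(x)^q+L_T(y)^q\big)^{1/q},\qquad \theta:=L_K(x)^q/\ell^q\in[0,1].$$
By the triangle inequality for the $\ell^q$-norm, $\ell\leq L_{K\times_pT}(x,y)$.

\smallskip
{\it Claim 1:} If $(x,y)\in Z$, then $x\in V_K(\theta^{1/r}c)$ or $y\in V_T((1-\theta)^{1/r}c)$.

{\it Proof:} Suppose that neither holds. Then $4\theta^{1/r}cA(x)\leq L_K(x)^2=\theta^{2/q}\ell^2$. Since $2/q-1/r=1$, this gives $4cA(x)\leq\theta\ell^2$ when $\theta>0$. The same is true when $\theta=0$, for then $x=0$. Similarly $4cA(y)\leq(1-\theta)\ell^2$. Adding, we get $4cA(x,y)\leq\ell^2\leq L_{K\times_pT}(x,y)^2$, so $(x,y)\notin Z$.
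\smallskip

We now cut $P$ along level sets of $\theta$. Put $\alpha_i:=(a_i/c)^r$ and $\beta_j:=(b_j/c)^r$. By the choice of $c$ we have $1-\beta_{k-i}<\alpha_i$ for $0\leq i\leq k$; in particular $\alpha_k>1$ and $\beta_k>1$. Both ends of the interval $(1-\beta_{k-i},\alpha_i)$ are non-decreasing in $i$. So we can choose splitters $t_1<\dots<t_{k-1}$ and $\epsilon>0$ such that the intervals $[t_i-\epsilon,t_i+\epsilon]$ are disjoint and
$$[t_i-\epsilon,t_i+\epsilon]\subset(1-\beta_{k-i},\alpha_i).$$
With $t_0:=-\infty$ and $t_k:=\infty$, define
$$P_i:=\{(x,y)\in P\mid t_i-\epsilon<\theta<t_{i+1}+\epsilon\},\qquad 0\leq i\leq k-1.$$
These invariant open sets cover $P$, and two distinct ones can meet only if their indices are consecutive. Write
$$W_{i,j}:=\big(V_K(a_{i+1})\times\Lambda'\big)\cup\big(\Lambda\times V_T(b_{j+1})\big).$$

\smallskip
{\it Claim 2:} $Z\cap P_i\subseteq W_{i,k-1-i}$, and $Z\cap P_{i-1}\cap P_i\subseteq W_{i-1,k-1-i}$ for $i\geq 1$.

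{\it Proof:} On $P_i$ we have $\theta<\alpha_{i+1}$ and $1-\theta<\beta_{k-i}$. On $P_{i-1}\cap P_i$ we therefore have $\theta<\alpha_i$ and $1-\theta<\beta_{k-i}$. Now apply Claim 1.
\smallskip

By Claim 2, the class $\tau_i\times\tau'_{k-1-i}\in H^{2k-2}_{S^1}(\Lambda\times\Lambda',W_{i,k-1-i})$ restricts to a class $\sigma_i\in H^{2k-2}_{S^1}(P_i,Z\cap P_i)$. By (P1), $\sigma_i$ maps to $u^{k-1}$ in $H^*_{S^1}(P_i)$.

\smallskip
{\it Claim 3:} There is a class $\sigma\in H^{2k-2}_{S^1}(P,Z)$ which restricts to $\sigma_i$ for every $i$.

{\it Proof:} By (P2), the classes $\tau_{i-1}\times\tau'_{k-i}$ and $\tau_i\times\tau'_{k-1-i}$ both restrict to $u(\tau_{i-1}\times\tau'_{k-1-i})$ on the pair $(\Lambda\times\Lambda',W_{i-1,k-1-i})$. By Claim 2, $\sigma_{i-1}$ and $\sigma_i$ therefore agree on $(P_{i-1}\cap P_i,\ Z\cap P_{i-1}\cap P_i)$. The $P_i$ with $i$ even are pairwise disjoint, as are those with $i$ odd. The relative Mayer--Vietoris sequence for these two unions provides $\sigma$.
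\smallskip

The image of $\sigma$ in $H^*_{S^1}(P)=\BQ[u]$ is $\lambda u^{k-1}$ for some $\lambda\in\BQ$. The set $\theta^{-1}(0)=0\times(\Lambda'\setminus 0)$ lies in one of the $P_i$, and $u^{k-1}$ is non-zero on it. Hence $\lambda=1$. So $u^{k-1}$ comes from $H^*_{S^1}(P,Z)$, and it vanishes on $Z$.
\end{proof}

Ellipsoids are even, so Propositions \ref{profiles} and \ref{lower} give the inequality $\geq$ in Theorem \ref{correct}. The rest of that theorem is:

\begin{prop}\label{upper}
Let $T$ be an ellipsoid and let $c:=c_k(K\times T)$. There is a profile $a\in\mathcal{P}_k(K)$ with $a_i+c_{k-i}(T)\geq c$ for $0\leq i\leq k$.
\end{prop}

\begin{proof}
Write $d_j:=c_j(T)$. The inequality for $i=0$ is $d_k\geq c$, which holds by Theorem \ref{half}. So it is enough to show that the numbers $a_i:=\max\{c-d_{k-i},0\}$, $1\leq i\leq k$, form a profile.

Put $Z:=V_{K\times T}(c)$. Its index is at most $k-1$, so some $\sigma\in H^{2k-2}_{S^1}(\Lambda\times\Lambda',Z)$ maps to $u^{k-1}$. Write $T=E(b_1,\dots ,b_m)$, order the modes of $\Lambda'$ with $\nu>0$ by the size of $\nu b_l$, and let $F_j$ be the complex span of the first $j$ of them. By (\ref{modes}), $L_T^2\leq\CE_T\leq 4d_jA$ on $F_j$.

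Fix $i$ with $0\leq i\leq k-1$, and put $j:=k-1-i$. If $a_{i+1}=0$ we take $\tau_i:=u^i$. Assume now that $a_{i+1}=c-d_j>0$.

\smallskip
{\it Claim:} If $x\in V_K(a_{i+1})\cup\{0\}$ and $y\in F_j$ are not both zero, then $(x,y)\in Z$.

{\it Proof:} For $x=0$ this follows from $d_j<c$. For $x\neq 0$, the Cauchy--Schwarz inequality gives
\begin{equation*}\begin{aligned}
L_{K\times T}(x,y)=L_K(x)+L_T(y)&<2\sqrt{a_{i+1}A(x)}+2\sqrt{d_jA(y)}\\
&\leq 2\sqrt{c\,(A(x)+A(y))}.
\end{aligned}\end{equation*}

The invariant function $\phi_i:=\max\{4a_{i+1}A-L_K^2,0\}$ on $\Lambda$ is positive exactly on $V_K(a_{i+1})$. By the Claim, $g_i(x,y):=(\phi_i(x)x,y)$ is an equivariant map of pairs
$$g_i:(\Lambda,V_K(a_{i+1}))\times(F_j,F_j\setminus 0)\to(\Lambda\times\Lambda',Z).$$
By the Thom Isomorphism there is a unique $\tau_i\in H^{2i}_{S^1}(\Lambda,V_K(a_{i+1}))$ with $g_i^*\sigma=\tau_i\times\omega_{F_j}$. Passing to absolute cohomology, we see that $\tau_i$ maps to $u^i$. This is (P1).

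If $a_i=0$ then (P2) follows from (P1). If $a_i>0$, restrict $g_{i-1}$ and $g_i$ to the pair $(\Lambda,V_K(a_i))\times(F_j,F_j\setminus 0)$. Each function $(1-s)\phi_{i-1}+s\phi_i$, $0\leq s\leq 1$, is positive on $V_K(a_i)$ and zero outside $V_K(a_{i+1})$. So by the Claim the two restrictions are equivariantly homotopic as maps of pairs. Since $\omega_{F_{j+1}}$ restricts to $u\,\omega_{F_j}$, we get $\tau_i\times\omega_{F_j}=u\tau_{i-1}\times\omega_{F_j}$ on this pair, and (P2) follows.
\end{proof}

\section{Counterexamples}\label{Counter}

We prove Theorem \ref{false} in two propositions, using only (C1)--(C3) and (\ref{Holder}). In each, different capacities of $T$ are estimated by different ellipsoids, while the product is compared with a single ellipsoid whose axes mix the two factors.

\begin{prop}\label{big}
Let $p>2$ and $k\geq 3$. Let $K:=E(2)$, and let $T\subset\BC^k$ be the convex hull of the union of
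$$E_1:=E(4,\dots ,4,2)\quad\text{and}\quad E_2:=E(3,\dots ,3,6).$$
Then
$$c_k(K\times_pT)<2\oplus 4\leq\min_{i+j=k}c_i(K)\oplus c_j(T).$$
\end{prop}

\begin{proof}
We have $c_i(K)=2i$ and
$$c_k(T)\geq c_k(E_2)=6,\quad c_{k-1}(T)\geq c_{k-1}(E_1)=4,\quad c_{k-2}(T)\geq c_{k-2}(E_2)=3.$$
So the terms of the minimum with $i=0$, $i=1$, $i=2$ and $i\geq 3$ are at least $6$, $2\oplus 4$, $4\oplus 3$ and $6$ respectively. As $r\geq 1$ we have $6\geq 2\oplus 4$. This proves the second inequality.

Write the points of $\BC\times\BC^k$ as $(x,y)$, with $y=(y',w)\in\BC^{k-1}\times\BC$, and put
$$Q(x,y):=\pi\big(|y'|^2+\tfrac15|2x+w|^2\big).$$
The identities
\begin{equation*}\begin{aligned}
\tfrac15|2x+w|^2&=\tfrac89|x|^2+2|w|^2-\tfrac1{45}|2x-9w|^2\\
&=\tfrac43|x|^2+\tfrac12|w|^2-\tfrac1{30}|4x-3w|^2
\end{aligned}\end{equation*}
show that
$$Q\leq\tfrac{16}9\|x\|_K^2+4\|y\|_{E_1}^2\quad\text{and}\quad Q\leq\tfrac83\|x\|_K^2+3\|y\|_{E_2}^2.$$
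Let $c:=\max\{\frac{16}9\oplus 4,\ \frac83\oplus 3\}$. Convexity of $t\mapsto t^r$ gives $3\oplus 3\leq 2\oplus 4$, so $c<2\oplus 4$. By (\ref{Holder}), $Q\leq c$ on $K\times_pE_1$ and on $K\times_pE_2$. The convex hull of these two sets is $K\times_pT$, and $Q$ is convex. Hence $Q\leq c$ on $K\times_pT$.

The functions $y'$, $(2x+w)/\sqrt5$ and $(x-2w)/\sqrt5$ form a unitary system of coordinates. In these coordinates, given $c'>c$, the compact set $K\times_pT$ lies in $E(c',\dots ,c',R)$ for large $R$, where $c'$ occurs $k$ times. Thus $c_k(K\times_pT)\leq c$.
\end{proof}

For $p=\infty$ the number $c$ in this proof is $52/9$, as stated in Section \ref{Intro}.

\begin{prop}\label{small}
Let $1\leq p<2$ and $k\geq 2$. Let $K:=E(30)$, and let $T\subset\BC^{k+1}$ be the intersection of
$$E_1:=E(10,\dots ,10,15,15,30)\quad\text{and}\quad E_2:=E(10,\dots ,10,20,20,12),$$
where $10$ occurs $k-2$ times in each. Then
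$$c_k(K\times_pT)>30\oplus 15\geq\max_{i+j=k+1,\ i,j\geq 1}c_i(K)\oplus c_j(T).$$
\end{prop}

\begin{proof}
Here $60/(a\oplus b)$ is the $\ell^{-r}$-norm of $(60/a,60/b)$, and $-r\geq 1$. The norms of $(3,3)$, $(2,4)$, $(1,5)$, $(0,6)$ form a non-decreasing sequence, so
\begin{equation}\label{chain}
20\oplus 20\ \geq\ 30\oplus 15\ \geq\ 60\oplus 12\ \geq\ 10.
\end{equation}
We have $c_i(K)=30i$, $c_k(T)\leq c_k(E_1)=15$, $c_{k-1}(T)\leq c_{k-1}(E_2)=12$, and $c_j(T)\leq 10$ for $j\leq k-2$. So the terms of the maximum with $i=1$, $i=2$ and $i\geq 3$ are at most $30\oplus 15$, $60\oplus 12$ and $10$ respectively. With (\ref{chain}) this proves the second inequality.

Write $y=(y'',y',w)\in\BC^{k-2}\times\BC^2\times\BC$, and put
$$Q(x,y):=\pi\big(2|y''|^2+|y'|^2+|x|^2+|w|^2+\tfrac1{10}|x-3w|^2\big).$$
The identities
\begin{equation*}\begin{aligned}
|x|^2+|w|^2+\tfrac1{10}|x-3w|^2&=\tfrac{29}{28}|x|^2+\tfrac12|w|^2+\tfrac1{140}|3x-14w|^2\\
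&=\tfrac57|x|^2+\tfrac53|w|^2+\tfrac1{210}|9x-7w|^2
\end{aligned}\end{equation*}
show that
$$Q\geq 31\|x\|_K^2+15\|y\|_{E_1}^2\quad\text{and}\quad Q\geq 21\|x\|_K^2+20\|y\|_{E_2}^2.$$
Let $c:=\min\{31\oplus 15,\ 21\oplus 20\}$. By (\ref{chain}), $c>30\oplus 15$. Since $\|y\|_T$ is the larger of $\|y\|_{E_1}$ and $\|y\|_{E_2}$, (\ref{Holder}) gives $\{Q\leq c\}\subseteq K\times_pT$.

The Hermitian form $Q/\pi$ has the eigenvalue $2$ with multiplicity $k-1$ and the eigenvalue $1$ with multiplicity $3$. So $\{Q\leq c\}$ is a unitary image of $E(c/2,\dots ,c/2,c,c,c)$, whose $k$th capacity is $c$. Thus $c_k(K\times_pT)\geq c$.
\end{proof}

\begin{remark}\label{Hopf}
The body $T$ of Proposition \ref{big}, with $k=3$, realizes the first obstruction that can occur in Section \ref{Prod}. Its first three capacities are at least $2$, $4$ and $6$, so for the sequence $(2,4,6)$ condition (P1) can be met. But this sequence is not a profile of $T$, since Proposition \ref{lower} would then give $c_3(K\times T)\geq 6$. So (P2) must fail at $i=2$, and $H^3_{S^1}(U_T(4))\neq 0$.

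A $3$-sphere can be seen directly. The loop $t\mapsto e^{2\pi Jt}(y',w)$ lies in $U_T(4)$ exactly when $0<2|w|^2<|y'|^2$. In $\BC P^2$ this region retracts onto the boundary of a tubular neighbourhood of the line $w=0$, which maps to that line by the Hopf map. We chose $T$ in order to produce this configuration.
\end{remark}

\end{document}
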